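# Sharp Schwarz lemmas away from the origin for functions with spherical derivative bounded below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be meromorphic in the unit disk with $f^\sharp\ge c$. Fournier, Kraus and Roth found the sharp bounds for $f^\sharp(0)$. We find the sharp lower bound for $f^\sharp(z)$ at every point. We find the sharp upper bound for $|z|\le R(c)$, where $R(c)$ is the exact radius up to which their extremal functions remain extremal. At every point we determine the best constant in $f^\sharp(z)\le K/(c(1-|z|^2)^2)$. Finally, for every $c<1/2$ we determine the sharp boundary growth constant $\kappa=0.373\ldots$, which replaces $(3-\sqrt5)/2=0.381\ldots$.

## 1. Known and new results

Let $\mathbb D$ be the unit disk and $f^\sharp=|f'|/(1+|f|^2)$. Put
$$\mathcal F_c=\{f\text{ meromorphic in }\mathbb D: f^\sharp\ge c\},\qquad M(c,r)=\max_{f\in\mathcal F_c}f^\sharp(r).$$
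Grahl and Nevo [GN] showed that $\mathcal F_c$ is normal, is empty for $c>1/2$, and consists of the rotations of the sphere for $c=1/2$. Throughout, $T$ denotes such a rotation, and
$$0<c<\tfrac12,\qquad q=\sqrt{1-4c^2},\qquad \eta=\frac{1+q}{2c}.$$

### Previous results

Finding $M(c,r)$ is a case of a problem of Brezis and Merle [BM, Open problem 3]; see [GKR, §2.6]. Shafrir [Sh] proved that $cM(c,r)$ is bounded for fixed $r$. Steinmetz [St] proved $c(1-r^2)^2M(c,r)\le1$. The best bounds I know of are those of Fournier, Kraus and Roth [FKR]. Their main theorem is
$$1/\eta\le f^\sharp(0)\le\eta\qquad(f\in\mathcal F_c),\tag{1}$$
with equality only for $T(z/\eta)$ and $T(\eta z)$ respectively. For $|z|=r$ they proved
$$\frac{1-\sqrt{1-4c^2(1-r^2)^2}}{2}\le c(1-r^2)^2f^\sharp(z)\le\frac{1+\sqrt{1-4c^2(1-r^2)^2}}{2},\tag{2}$$
which is not sharp for any $r>0$, and
$$c(1-r^2)^2f^\sharp(z)\le\Big(\frac{\sqrt{4+r^2}-r}{2}\Big)^2.\tag{3}$$
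Hence $\limsup_{|z|\to1}c(1-|z|^2)^2f^\sharp(z)\le(3-\sqrt5)/2$. Gröhn [G, Theorem 3] showed that this order of growth occurs for sufficiently small $c$. The determination of $M(c,r)$ for $r\neq0$ is listed as open in [GKR, §2.6].

### New results

Let $R(c)\in(0,1)$ be the unique root of
$$\frac{1+\eta^2R^2}{(1+q)(1-R)^2}+2\sum_{n=1}^\infty\frac{R^n}{n-q}=\frac1q.\tag{4}$$
The left side increases from $1/(1+q)$ to $\infty$. Note that $R(c)\to1$ as $c\to1/2$.

**Theorem 1.** *Let $f\in\mathcal F_c$ and $|z_0|=r<1$.*

*(a) $f^\sharp(z_0)\ge \eta/(\eta^2+r^2)$, with equality exactly for $f(z)=T(z/\eta)$.*

*(b) If $r\le R(c)$, then $f^\sharp(z_0)\le\eta/(1+\eta^2r^2)$, with equality exactly for $f(z)=T(\eta z)$.*

*(c) If $r>R(c)$, then $M(c,r)>\eta/(1+\eta^2r^2)$.*

The case $r=0$ is (1). For the next results, let $0<r\le1$ and
$$\gamma(t)=\frac12\,\frac{r+\tanh(t/2)}{1+r\tanh(t/2)}.$$
We shall show that for each $n\ge1$ the system
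$$\sum_{0\le k\le n,\ k\ne j}\frac1{\sinh(t_k-t_j)}=\gamma(t_j),\qquad j=0,\dots,n-1,\tag{5}$$
has exactly one solution $0=t_0<t_1<\dots<t_n$. Define
$$K_n(r)=\prod_{k=1}^n\tanh^2\frac{t_k}2 .$$
The number $K_1(r)$ is the right side of (3).

**Theorem 2.** *The sequence $K_n(r)$ decreases strictly to a limit $K(r)$. This limit is continuous on $(0,1]$ and satisfies*
$$K_n(r)^{1+(n+1)/(4n^2)}\le K(r)<K_n(r).$$
*For all $f\in\mathcal F_c$ and $0<|z|<1$,*
$$f^\sharp(z)\le\frac{K(|z|)}{c\,(1-|z|^2)^2}.\tag{6}$$
*The constant is best possible at every point: $\lim_{c\to0}c(1-r^2)^2M(c,r)=K(r)$ for $0<r<1$.*

By Liouville's representation $u=\log f^\sharp$, this gives the optimal pointwise "sup + inf" inequality for $-\Delta u=4e^{2u}$ in $\mathbb D$:
$$u(z)+\inf_{\mathbb D}u\le\log K(|z|)-2\log(1-|z|^2).$$

**Theorem 3.** *Let $\kappa=K(1)$. Then $0.373<\kappa<0.374$, and for every $c\in(0,1/2)$,*
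$$\lim_{r\to1}(1-r^2)^2M(c,r)=\kappa/c.$$
*Moreover, some $f\in\mathcal F_c$ satisfies $\limsup_{r\to1}(1-r^2)^2f^\sharp(r)=\kappa/c$.*

I do not determine $M(c,r)$ for fixed $c$ and $R(c)<r<1$. In that range too, the following explicit inequality strictly improves both (2) and (3).

**Proposition 4.** *Let $f\in\mathcal F_c$, $|z|=r$ and $X=c(1-r^2)^2f^\sharp(z)$. Then $X<1$ and*
$$\frac{c}{f^\sharp(z)}+X+\frac{r^2X}{1-X}\le1.$$

Omitting the third term gives (2). Omitting the first gives (3).

### A representation

As in [St], each $f\in\mathcal F_c$ can be written $f=w_1/w_2$, with $w_1,w_2$ holomorphic and
$$w_1'w_2-w_1w_2'=1,\qquad |w_1|^2+|w_2|^2=1/f^\sharp\le1/c.\tag{7}$$
Rotations of the sphere correspond to unitary transformations of $(w_1,w_2)$. By (7) and Montel's theorem, $\mathcal F_c$ is compact.

Let $\mathcal W$ be the class of holomorphic $w:\mathbb D\to\overline{\mathbb D}$ such that $w'\ne0$ and $w''=0$ at every zero of $w$. Differentiating the Wronskian shows that $\sqrt c\,w_1\in\mathcal W$. By rotating the disk and the sphere, we may assume that the point under study is $r\ge0$ and that $f(r)=0$. Then
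$$f^\sharp(r)=|w_1'(r)|^2=|w_2(r)|^{-2}.\tag{8}$$

The proof of (3) in [FKR] uses $w_1''=0$ at one zero. We use it at all zeros, reading it as an electrostatic equilibrium condition in the manner of Stieltjes. Bounded functions with this property also underlie Gröhn's examples.

## 2. Proof of Theorem 1

### Part (a)

This part uses the standard sweeping argument for minimal solutions of elliptic equations. The functions $u=\log f^\sharp$ and $u_\xi=\log\frac{\xi}{1+\xi^2|z|^2}$ solve $-\Delta u=4e^{2u}$. The set of $\xi\in(0,1/\eta]$ with $u\ge u_\xi$ is relatively closed and contains $c$. Let $\xi$ be its maximum. Then $u-u_\xi$ is superharmonic.

If $\xi<1/\eta$, the minimum principle gives $u-u_\xi\ge\log c-\log\frac{\xi}{1+\xi^2}>0$, so $\xi$ could be increased. Hence $\xi=1/\eta$, which is the asserted inequality. Equality at one point forces $u\equiv u_{1/\eta}$, and then $f=T(z/\eta)$ by the equality case of (1).

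### A boundary weight

By (1) we may assume $r>0$. Put
$$p=\frac{1-\eta^2r^2}{1+\eta^2r^2},\qquad \lambda=\frac{1+\eta^2}{1+\eta^2r^2},\qquad C=\frac{\eta(1-r^2)}{1+\eta^2r^2}.$$
Since $\eta^2=(1+q)/(1-q)$ and $c=\eta/(1+\eta^2)$, we have
$$\lambda=\frac{1+p}{1-q},\qquad\lambda r^2=\frac{1-p}{1+q},\qquad p+q=2cC>0,\qquad Cr\le\frac12.\tag{9}$$
Define
$$\omega(\theta)=\sum_{n\in\mathbb Z}\omega_ne^{in\theta},\qquad \omega_n=-r^{|n|}\,\frac{|n|+p}{|n|-q}.$$
Writing $\frac{n+p}{n-q}=1+\frac{p+q}{n-q}$ gives
$$\frac{\omega(0)}{p+q}=\frac1q-2\sum_{n\ge1}\frac{r^n}{n-q}-\frac{1+\eta^2r^2}{(1+q)(1-r)^2}.$$
Thus $\omega(0)\ge0$ if and only if $r\le R(c)$.

### Part (c)

Here $\omega(0)<0$. A Fejér kernel of high order plus a small constant gives a strictly positive polynomial $\beta(\theta)=\sum_{n=0}^N\beta_n\cos n\theta$ with $\sum\beta_n\omega_n<0$. Set
$$f_\varepsilon(z)=\eta\Big(z+\varepsilon\sum_{n=0}^N\frac{\beta_n}{n-q}z^{n+1}\Big).$$
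Then
$$\partial_\varepsilon\log f_\varepsilon^\sharp(z)\Big|_{\varepsilon=0}=\operatorname{Re}\sum_{n=0}^N\frac{\beta_nz^n}{n-q}\Big(n+\frac{1-\eta^2|z|^2}{1+\eta^2|z|^2}\Big).$$
This equals $\beta(\theta)>0$ at $z=e^{i\theta}$, and $-\sum\beta_n\omega_n>0$ at $z=r$. For small $\varepsilon>0$, the function $f_\varepsilon$ is therefore locally univalent on $\overline{\mathbb D}$ and has $f_\varepsilon^\sharp>c$ on the circle. The minimum principle gives $f_\varepsilon\in\mathcal F_c$. Since $f_\varepsilon^\sharp(r)>f_0^\sharp(r)$, part (c) follows.

### Part (b)

Now $\omega(0)\ge0$. Since $-\omega_n\ge r^n$ for $n\ge1$,
$$\omega(\theta)\ge2\sum_{n\ge1}r^n(1-\cos n\theta)=\frac{r(1+r)}{1-r}\,\frac{|1-e^{i\theta}|^2}{|1-re^{i\theta}|^2}.\tag{10}$$
So we can define an inner product on $H^\infty$, with norm $\|\cdot\|$, by
$$\langle\varphi,\psi\rangle=\int_0^{2\pi}\varphi(e^{i\theta})\overline{\psi(e^{i\theta})}\,\omega(\theta)\frac{d\theta}{2\pi}+\lambda\varphi(r)\overline{\psi(r)}.$$
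Define also the alternating bilinear form
$$\Omega(\varphi,\psi)=\ell(\varphi'\psi-\varphi\psi'),\qquad\text{where}\quad\ell\Big(\sum g_nz^n\Big)=C\sum\frac{g_nr^n}{q-n}.$$
We claim that
$$2|\Omega(\varphi,\psi)|\le\|\varphi\|^2+\|\psi\|^2,\tag{11}$$
with equality only if $\varphi$ and $\psi$ lie in $\mathcal A=\operatorname{span}\{1,z\}$.

*Step 1: splitting off $\mathcal A$.* By (9), for $n\ge0$,
$$\langle z^n,1\rangle=\omega_n+\lambda r^n=\eta C\frac{(1-n)r^n}{q-n},\qquad
\langle z^{n+1},z\rangle=\omega_n+\lambda r^{n+2}=\frac C\eta\,\frac{(n+1)r^n}{q-n}.$$
In particular $1\perp z$. By continuity in $H^2$, for all $\varphi\in H^\infty$,
$$\eta\,\Omega(z,\varphi)=\langle\varphi,1\rangle,\qquad\Omega(\varphi,1)=\eta\langle\varphi,z\rangle.$$
Hence $\Omega(\mathcal A,\mathcal A^\perp)=0$. Also, the orthonormal vectors $e_1=z/\|z\|$ and $e_2=1/\|1\|$ satisfy $\Omega(e_1,e_2)=1$. So (11) holds on $\mathcal A$. It remains to prove $|\Omega(\varphi,\psi)|<\|\varphi\|\|\psi\|$ for nonzero $\varphi,\psi\in\mathcal A^\perp$.

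*Step 2: if $\varphi(0)=\psi(0)=0$, then $|\Omega(\varphi,\psi)|\le\frac12\|\varphi\|\|\psi\|$.* Write $(\varphi,\psi)=\frac{z(1-rz)}{1-z}(\Phi,\Psi)$. By (10),
$$\|\Phi\|_{H^2}\|\Psi\|_{H^2}\le\frac{1-r}{r(1+r)}\|\varphi\|\|\psi\|.$$
For $0\le x<1$ we have $|\Phi'\Psi-\Phi\Psi'|(x)\le(1-x^2)^{-2}\|\Phi\|_{H^2}\|\Psi\|_{H^2}$. At $x=0$ this is the Cauchy–Schwarz inequality. The general case follows using the isometries $\Phi\mapsto(\Phi\circ S)\sqrt{S'}$, where $S$ is a disk automorphism.

For $0\le x\le r$ we have $1-rx\le1-x^2$. So $g=\varphi'\psi-\varphi\psi'$ satisfies
$$|g(x)|\le \frac{x^2}{(1-x)^{2}}\|\Phi\|_{H^2}\|\Psi\|_{H^2}.$$
Since $g(0)=0$, we have $\ell(g)=-C\int_0^1g(rt)t^{-q-1}dt$. Therefore
$$|\Omega(\varphi,\psi)|\le\frac{Cr^2}{1-r}\|\Phi\|_{H^2}\|\Psi\|_{H^2}\le\frac{Cr}{1+r}\|\varphi\|\|\psi\|\le\tfrac12\|\varphi\|\|\psi\|.$$

*Step 3.* Suppose that $|\Omega(\varphi,\psi)|\ge\|\varphi\|\|\psi\|>0$ for some $\varphi,\psi\in\mathcal A^\perp$. Their span then has an orthonormal basis $e_3,e_4$ with $e_3(0)=0$ and $\Omega(e_3,e_4)\ge1$. Choose a unit vector $\alpha e_2+\beta e_4$ vanishing at $0$. The unit vector $\bar\alpha e_1+\bar\beta e_3$ also vanishes at $0$, and
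$$\Omega(\bar\alpha e_1+\bar\beta e_3,\ \alpha e_2+\beta e_4)=|\alpha|^2+|\beta|^2\,\Omega(e_3,e_4)\ge1.$$
This contradicts Step 2, and the claim is proved.

Apply (11) to the pair in (7). Since $\omega\ge0$ and $\omega_0=p/q$,
$$\frac{p+q}{qc}=2\ell(1)\le\|w_1\|^2+\|w_2\|^2\le\frac p{qc}+\frac\lambda{f^\sharp(r)}.$$
Thus $f^\sharp(r)\le\lambda c=\eta/(1+\eta^2r^2)$.

If equality holds, then $(w_1,w_2)=\mathbf a+\mathbf bz$ has constant squared length $1/c$ on the circle, so $\mathbf a\perp\mathbf b$ in $\mathbb C^2$. Hence $f=T(\xi z)$ with $\xi>0$ and $\xi/(1+\xi^2)=c$. The value of $f^\sharp(r)$ excludes $\xi=1/\eta$, so $\xi=\eta$. ∎

## 3. A one-dimensional extremal problem

Fix $0<r\le1$ and let $G(t)=\log\coth(t/2)$. This is a convex decreasing involution of $(0,\infty)$, and $G'(t)=-1/\sinh t$.

A *configuration* consists of a number $\mu\ge0$ and points $0=t_0<t_1\le t_2\le\cdots$. The number $N$ of positive points satisfies $0\le N\le\infty$. We write $u_k=G(t_k)$ and require the *cost*
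$$U=\mu+\sum_{k\ge1}u_k$$
to be finite. For integers $0\le m\le N$ define
$$P_m=\sum_{j=0}^m\Big(\sum_{k>m}\frac1{\sinh(t_k-t_j)}+\mu e^{t_j}-\gamma(t_j)\Big),$$
with $P_m=+\infty$ if $t_m=t_{m+1}$. The configuration is *admissible* if all $P_m\ge0$.

For $n\ge1$, consider two minimization problems over configurations with $N\le n$:

- $A_n$ is the infimum of the cost subject to $P_m\ge0$ for all $m\le N$.
- $B_n$ is the infimum of the cost subject to $P_m\ge0$ for all $m\le\min(N,n-1)$.

Taking $N=0$ and $\mu=r/2$ shows that $B_n\le A_n\le r/2$.

We need one observation. If $t>\tau\ge0$ and $u=G(t)$, then
$$\frac1{\sinh(t-\tau)}=\frac{\sinh u}{e^{-\tau}-(\cosh u-1)\sinh\tau}=e^\tau u+\sum_{\nu\ge3}a_\nu(\tau)u^\nu,$$
with all $a_\nu\ge0$ and $a_3>0$. At $t=\tau>0$ the series diverges to $+\infty$. Substituting this into $P_m$ gives the following rule.

**(∗)** *Suppose a modification preserves the cost and $t_0,\dots,t_m$, and strictly increases $\sum_ku_k^\nu$ for every $\nu\ge3$. If $P_m\ge0$ before the modification, then $P_m>0$ after it.*

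**Lemma 5.** *Both infima are attained. Every minimizer has $N=n$ and distinct points, and satisfies*
$$\sum_{k\ne j}\frac1{\sinh(t_k-t_j)}+\mu e^{t_j}=\gamma(t_j)\tag{12}$$
*for $0\le j<n$. A minimizer for $A_n$ satisfies (12) also for $j=n$, and a minimizer for $B_n$ has $\mu=0$. System (5) has exactly one solution, and $K_n=e^{-2B_n}$.*

*Proof.* Along a minimizing sequence, pass to a subsequence on which $N$ is fixed and $\mu$ and the $u_k$ converge. Discard the $u_k$ that tend to $0$. The remaining constraints pass to the limit, so a minimizer exists.

Call a configuration *strict* if all the imposed inequalities are strict. A strict configuration is not minimizing, because $\mu$ and all $u_k$ can be multiplied by $1-\varepsilon$. We show that a minimizer lacking one of the asserted properties could be made strict at the same cost.

*(i) $N=n$.* Otherwise the constraint $P_N\ge0$ is imposed, so $\mu>0$. Append a point with $u_{N+1}=\varepsilon$ and replace $\mu$ by $\mu-\varepsilon$. By (∗), $P_0,\dots,P_N$ become positive. Also $P_{N+1}\to\infty$ as $\varepsilon\to0$.

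*(ii) The points are distinct and $P_1=\dots=P_{n-1}=0$.* If some points coincide, let $t_i=\dots=t_l$, with $1\le i<l$, be a maximal block of equal points. If they are distinct but $P_i>0$ for some $1\le i<n$, put $l=i+1$. In either case, move $x=u_i$, $y=u_l$ and $\mu$ for a short time by
$$\dot x=y,\qquad\dot y=-x,\qquad\dot\mu=x-y.$$
This preserves the cost and the ordering. At positive times $x>y$, so $x^\nu+y^\nu$ increases strictly for $\nu\ge3$. Thus $P_m$ becomes positive for $m<i$ by (∗). It stays positive for $i\le m<l$ by continuity.

Let $m\ge l$. If $P_m=\infty$, it remains so. Otherwise we use
$$(\psi(x)+\psi(y))^{\displaystyle\cdot}=y\,(\psi'(x)-\psi'(y))-(x-y)\psi'(y).\tag{13}$$
This is nonnegative when $\psi$ is convex and decreasing. That applies to $\psi(u)=e^{G(u)}$ and to $\psi(u)=1/\sinh(t_k-G(u))$ for $k>m$. For $\psi=\gamma\circ G$ and $s=e^{-u}$ we have
$$0\le-\psi'=\frac{(1-r^2)s}{2(1+rs)^2}\le\frac12,\qquad\psi''=\frac{(1-r^2)s(1-rs)}{2(1+rs)^3}\le\frac12.\tag{14}$$
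Since $y\le1/2$, expression (13) is then at most $\frac34\dot\mu$. The term $\mu e^{t_0}$ contributes $\dot\mu$. Hence $\dot P_m\ge\frac14\dot\mu$, and $P_m$ becomes positive.

*(iii) $P_0=0$.* Otherwise decrease $u_1$ and increase $\mu$ by a small $\varepsilon$. Then $P_0$ stays positive. By (14), every other $P_m$ increases by at least $\varepsilon/2$.

*(iv) $P_n=0$ for $A_n$, and $\mu=0$ for $B_n$.* If not, then $\mu>0$ in either case. Decrease $\mu$ and increase $u_n$ by a small $\varepsilon$. By (∗) and continuity, the result is strict.

Equation (12) is $P_j-P_{j-1}=0$, where $P_{-1}=0$. It remains to prove uniqueness for (5).

Let $t,\tilde t$ be two solutions and put $\delta_j=\tilde t_j-t_j$. By symmetry assume $\delta_n\le0$. Suppose that $\max_k\delta_k=\delta_j>0$, so that $1\le j<n$. The $j$th equation reads
$$\sum_{k\ne0,j}\frac1{\sinh(t_k-t_j)}=\gamma(t_j)+\frac1{\sinh t_j}.$$
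Passing from $t$ to $\tilde t$ does not decrease the left side, since $1/\sinh$ decreases on each half-line. It strictly decreases the right side, since
$$\gamma'(t)\le\frac1{4\cosh^2(t/2)}<\frac{\cosh t}{\sinh^2t}.$$
This contradiction shows that all $\delta_k\le0$. The equation for $j=0$ then gives $t=\tilde t$. ∎

**Lemma 6.** *The numbers $B_n$ increase strictly to a limit $L=L(r)\le r/2$, which is continuous in $r$. Every admissible configuration has cost at least $L$, and*
$$B_n<L\le A_n\le\Big(1+\frac{n+1}{4n^2}\Big)B_n.\tag{15}$$

*Proof.* Take a configuration with $n<N\le\infty$ and $P_0,\dots,P_{n-1}\ge0$. Delete the points with $k>n$. For $1\le k\le n$ replace $u_k$ by $\max(u_k,u_*)$, where $u_*>u_n$ is chosen to preserve the cost.

Let $\Sigma=\sum_{k>n}u_k$. The $\nu$th power sum loses at most $u_n^{\nu-1}\Sigma$ and gains at least $\nu u_n^{\nu-1}\Sigma$. For each $m<n$, either $t_0,\dots,t_m$ are unchanged and (∗) applies, or the new $t_m$ and $t_{m+1}$ coincide. So the new configuration is strict for problem $B_n$, and the cost exceeds $B_n$.

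It follows that $B_{n+1}>B_n$, and that every admissible configuration costs at least $B_n$ for every $n$.

Next take the minimizer for $B_n$. Since $e^{t_j}=\coth(u_j/2)\ge2/u_j$ for $j\geq1$, we have $\sum_je^{t_j}\ge2n^2/B_n$. As $\gamma\le1/2$, raising $\mu$ to $(n+1)B_n/(4n^2)$ makes the configuration admissible. This proves (15).

Finally, $0\le\partial_r\gamma\le1/2$. Adding $(r'-r)/2$ to $\mu$ therefore shows that $B_n(r)\le B_n(r')\le B_n(r)+(r'-r)/2$ for $r<r'$. The same holds for $L$. ∎

Thus $K=e^{-2L}$, and the assertions about $K_n$ and $K$ in Theorem 2 are proved.

## 4. Proof of Theorem 2

By (8), inequality (6) follows from the next result applied to $\sqrt c\,w_1$.

**Proposition 7.** *If $w\in\mathcal W$ and $w(r)=0$, where $0<r<1$, then $(1-r^2)|w'(r)|\le e^{-L(r)}$.*

*Proof.* Put $S(z)=(z+r)/(1+rz)$ and $v=w\circ S$. Let $z_0=0$ and $z_k=s_ke^{i\theta_k}$ be the zeros of $v$, with $s_0=\theta_0=0$. The vanishing of $w''$ at the zeros becomes
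$$\frac{v''(z_j)}{2v'(z_j)}=-\frac r{1+rz_j}.\tag{16}$$
Let $d$ be the distance in the metric $2|dz|/(1-|z|^2)$. Put $t_k=d(0,z_k)$ and, for $k\neq0$, $u_k=G(t_k)=-\log s_k$. Factoring out the Blaschke product gives
$$-\log|v|=\sum_kG(d(\cdot,z_k))+h,$$
with $h\ge0$ harmonic. We must show that
$$U:=-\log|v'(0)|=h(0)+\sum_{k\ne0}u_k\ge L.$$
Since $L\le1/2$, we may assume $U\le1/2$. By Lemma 6 it suffices to construct an admissible configuration of cost $U$.

*Step 1: equilibrium.* Let $D_j$ denote differentiation at $z_j$ along the hyperbolic unit vector $\frac12(1-s_j^2)e^{i\theta_j}$. For $k\ne j$ put $F_{jk}=D_jG(d(\cdot,z_k))$. Write $v=\frac{z-z_j}{1-\bar z_jz}\,g_j$. Then (16) says
$$-\frac{g_j'(z_j)}{g_j(z_j)}=\frac{\bar z_j}{1-s_j^2}+\frac r{1+rz_j}.$$
Computing $D_j(-\log|g_j|)$ therefore gives
$$\sum_{k\ne j}F_{jk}+D_jh=\Gamma_j:=\frac{s_j}2+\frac{1-s_j^2}2\operatorname{Re}\frac{re^{i\theta_j}}{1+rz_j}.\tag{17}$$
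Here $\Gamma_0=\gamma(0)$. For $j\ne0$, direct computation gives
$$\gamma(t_j)-\Gamma_j=\frac{1-\cos\theta_j}{\sinh t_j}\cdot\frac{rs_j(1-rs_j)}{(1+rs_j)|1+rz_j|^2}.\tag{18}$$

*Step 2: estimates for the forces.* Let $\phi_{jk}\in[0,\pi]$ be the angle at $z_j$ between $e^{i\theta_j}$ and the geodesic towards $z_k$. Then $F_{jk}=\cos\phi_{jk}/\sinh d(z_j,z_k)$. Hence
$$|F_{jk}|\le\frac1{\sinh|t_k-t_j|},\qquad F_{0k}=\frac{\cos\theta_k}{\sinh t_k},\qquad F_{k0}=-\frac1{\sinh t_k}.\tag{19}$$
For $j,k\ne0$, the possibly degenerate hyperbolic triangle $0,z_j,z_k$ has angles $\pi-\phi_{jk}$ and $\pi-\phi_{kj}$. Their sum is at most $\pi$, so
$$F_{jk}+F_{kj}\le0.\tag{20}$$
If $k\ne0$ and $|z_k-z_j|\ge1-s_j$, then
$$|F_{jk}|\le\frac1{\sinh d(z_j,z_k)}=\frac{(1-s_j^2)(1-s_k^2)}{2|z_j-z_k||1-\bar z_kz_j|}\le\frac{1+s_j}{1-s_j}\cdot\frac{1-s_k^2}2\le e^{t_j}u_k.\tag{21}$$
Harnack's inequalities give
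$$|D_jh|\le h(z_j)\le e^{t_j}h(0).\tag{22}$$

*Step 3: selecting zeros.* Let $J$ be the set of indices that end some finite chain $k_1,\dots,k_l$ of distinct nonzero indices with
$$\operatorname{Re}z_{k_1}>0,\qquad|z_{k_{i+1}}-z_{k_i}|<1-s_{k_i}\quad(1\le i<l).$$
For $j\in J$ we have $\operatorname{Re}z_j\ge-\sum_{k\ne0}(1-s_k)\ge-U\ge-\frac12$. Therefore $|1+rz_j|^2\ge\frac14\ge rs_j(1-rs_j)$. By (18) and (19),
$$F_{0j}+F_{j0}\le\Gamma_j-\gamma(t_j)\qquad(j\in J).\tag{23}$$

Put $J_0=J\cup\{0\}$ and $\mu=h(0)+\sum_{k\notin J_0}u_k$. If $k\notin J_0$, then $F_{0k}\le0$, and (21) applies for every $j\in J$. So (17) and (22) give
$$\Gamma_j\le\sum_{k\in J_0\setminus\{j\}}F_{jk}+\mu e^{t_j}\qquad(j\in J_0).\tag{24}$$

Relabel $J$ as $1,2,\dots$ in order of nondecreasing $t_k$. These points and $\mu$ form a configuration of cost $U$. Sum (24) over $0\le j\le m$. Use (20) for pairs within $\{1,\dots,m\}$, (23) for the pairs $\{0,j\}$ with $j\le m$, and (19) for $j\le m<k$. The $\Gamma_j$ cancel, and what remains is $P_m\ge0$. So the configuration is admissible. ∎

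**Sharpness.** For $0<r\le1$, take a minimizer for $A_n$. Put $s_k=\tanh(t_k/2)$ and
$$v_n(z)=\exp\Big(-\mu\frac{1+z}{1-z}\Big)\prod_{k=0}^n\frac{z-s_k}{1-s_kz}.\tag{25}$$
Then $|v_n|<1$ and $|v_n'(0)|=e^{-A_n}$. For this function, (17) is precisely (12). Since $v_n$ is real on the real axis, (17) is equivalent to (16). Thus (16) holds at every zero of $v_n$.

Now let $r<1$, so that $w=v_n\circ S^{-1}\in\mathcal W$. For $0<\rho<1$ set $w_\rho(z)=w(r+\rho(z-r))$. Both $w_\rho$ and $w_\rho''/w_\rho$ are holomorphic on a disk containing $\overline{\mathbb D}$, and $\max_{\overline{\mathbb D}}|w_\rho|<1$. On that disk, the equation $y''=(w_\rho''/w_\rho)y$ has a solution with $w_\rho'y-w_\rho y'=1$. For all small $c$, the function $f=w_\rho/(cy)$ satisfies
$$f^\sharp=\frac c{|w_\rho|^2+c^2|y|^2}\ge c\ \text{ on }\mathbb D,\qquad c(1-r^2)^2f^\sharp(r)=\rho^2e^{-2A_n}.$$
Let $\rho\to1$ and $n\to\infty$. By (15), $e^{-2A_n}\to K(r)$. This completes the proof of Theorem 2. ∎

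## 5. Proof of Theorem 3

Inequality (6) and the continuity of $K$ give $\limsup_{r\to1}(1-r^2)^2M(c,r)\le\kappa/c$.

For the converse, let $\mathcal F_c^\circ$ be the set of functions meromorphic near $\overline{\mathbb D}$ with $f^\sharp>c$ on $\overline{\mathbb D}$. It contains $f(z)=z$.

**Lemma 8.** *Let $f\in\mathcal F_c^\circ$, let $E\subset\mathbb D$ be finite, and let $\varepsilon>0$. For every $r$ sufficiently close to $1$ there is $g\in\mathcal F_c^\circ$ with*
$$|g^\sharp-f^\sharp|<\varepsilon\ \text{ on }E,\qquad(1-r^2)^2g^\sharp(r)>\kappa/c-\varepsilon.$$

*Proof.* We use the following fact twice. If $\chi\to0$ and $\chi'\to0$ uniformly on a compact subset of $\overline{\mathbb D}$, then $(f+\chi)^\sharp\to f^\sharp$ uniformly there. Indeed, writing locally $f=a/b$ without common zeros,
$$(f+\chi)^\sharp=\frac{|a'b-ab'+\chi'b^2|}{|b|^2+|a+\chi b|^2}.$$
After a rotation of the sphere, assume $f(1)=0$.

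*Step 1: lowering $f^\sharp(1)$.* Fix $c'$ with $c<c'<|f'(1)|$ and $\kappa/c'>\kappa/c-\varepsilon/2$. Put
$$f_N(z)=f(z)-\Big(1-\frac{c'}{|f'(1)|}\Big)f'(1)\int_1^z\Big(\frac{1+\xi}2\Big)^Nd\xi.$$
The integral is $O(1/N)$ on $\overline{\mathbb D}$, and $f_N^\sharp\to f^\sharp$ locally uniformly on $\overline{\mathbb D}\setminus\{1\}$. If $z_N\to1$ in $\overline{\mathbb D}$, then $f_N(z_N)\to0$ and $\liminf|f_N'(z_N)|\ge c'$. By compactness, $f_N\in\mathcal F_c^\circ$ for large $N$. Replacing $f$ by $f_N$, we may assume that $f(1)=0$ and that $\alpha=f'(1)$ has modulus $c'$.

*Step 2: inserting a near-extremal function.* Take (25) for the parameter value $1$ and substitute $\zeta=(1-z)/(1+z)$. Up to sign, this gives
$$w(\zeta)=e^{-\mu/\zeta}\prod_{k=0}^n\frac{\zeta-e^{-t_k}}{\zeta+e^{-t_k}},\qquad\operatorname{Re}\zeta>0.$$
Since $\zeta''/\zeta'=-2/(1+z)$, equation (16) says that $w''=0$ at each zero. Also $|w|\le1$, $w(1)=0$, $|w'(1)|=\frac12e^{-A_n(1)}$, and $w=1+O(1/\zeta)$ at infinity.

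Thus $w^{-2}-1$ has no residues in the half-plane. It has a meromorphic primitive $H$, which is $O(\log|\zeta|)$ at infinity. The product $wH$ is holomorphic and equals $-1/w'$ at each zero of $w$.

Fix $0<\sigma<1$. For $\delta>0$ define
$$g_\delta(z)=f(z)-\alpha\delta H(\zeta),\qquad\text{where now }\zeta=\sigma+\frac{1-z}\delta.$$
This function is meromorphic near $\overline{\mathbb D}$, and $g_\delta'=f'+\alpha(w^{-2}-1)$. Therefore
$$g_\delta^\sharp=\frac{|\alpha+w^2(f'-\alpha)|}{|w|^2+|wf-\alpha\delta\,wH|^2},\tag{26}$$
where $w,H$ are evaluated at $\zeta$ and $f,f'$ at $z$.

As $\delta\to0$, the fact above gives $g_\delta^\sharp\to f^\sharp$ locally uniformly on $\overline{\mathbb D}\setminus\{1\}$. Moreover $\delta\,wH=O(\delta\log(1/\delta))$ uniformly on $\overline{\mathbb D}$. So (26) gives $\liminf g_\delta^\sharp(z_\delta)\ge|\alpha|=c'$ whenever $z_\delta\to1$ in $\overline{\mathbb D}$. Hence $g_\delta\in\mathcal F_c^\circ$ for all small $\delta$.

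At $r=1-(1-\sigma)\delta$ we have $\zeta=1$, and (26) gives $g_\delta^\sharp(r)=|w'(1)|^2/(c'\delta^2)$. Thus
$$(1-r^2)^2g_\delta^\sharp(r)=\frac{(1+r)^2}4\cdot\frac{(1-\sigma)^2e^{-2A_n(1)}}{c'}.$$
For $n$ large and $\sigma$ small, this exceeds $\kappa/c-\varepsilon$ for all small $\delta$. ∎

Lemma 8 proves the limit formula in Theorem 3. Applied repeatedly, it gives $f_k\in\mathcal F_c^\circ$ and $r_k\uparrow1$ such that
$$(1-r_j^2)^2f_k^\sharp(r_j)>\kappa/c-1/j\qquad\text{for all }j\le k.$$
Any subsequential limit $f\in\mathcal F_c$ satisfies $\limsup_{r\to1}(1-r^2)^2f^\sharp(r)=\kappa/c$.

**The numerical bounds.** For $r=1$ we have $\gamma\equiv1/2$. The configuration with $N=1$, $e^{t_1}=3+2\sqrt2$ and $\mu=(2-\sqrt2)/4$ has $P_0=P_1=0$. Hence
$$\kappa\ge\tfrac12e^{-1+1/\sqrt2}>0.373.$$

For the upper bound, take $n=2$ in (5) and put $a=1/\sinh t_1$. Then $1/\sinh t_2=\frac12-a$ and $1/\sinh(t_2-t_1)=\frac12+a$. By the addition formula, (5) is equivalent to
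$$a+\frac{a(a+\frac12)}{\sqrt{1+a^2}+\sqrt{1+(a+\frac12)^2}}=\frac12.$$
The left side is $0.4987\ldots$ at $a=0.366$ and $0.5002\ldots$ at $a=0.367$, so the solution lies between these values. The expression $B_2=\operatorname{arsinh}a+\operatorname{arsinh}(\frac12-a)$ decreases for $a>1/4$. Hence
$$B_2>\operatorname{arsinh}0.367+\operatorname{arsinh}0.133>0.4918,$$
and $\kappa<e^{-0.9836}<0.374$. ∎

## 6. Proof of Proposition 4

Normalize as in (8) and put $V=\sqrt c\,(w_1,w_2)\circ S$, with $S(z)=(z+r)/(1+rz)$. After multiplying $V$ by a unimodular constant, $V(0)=(0,a)$ with $0<a<1$. Then
$$a^2=c/f^\sharp(r),\qquad|V_1'(0)|^2=X,\qquad V_1''(0)=-2rV_1'(0).$$
Since $|1-aV_2|^2-|V_2-a|^2=(1-a^2)(1-|V_2|^2)$, the Schwarz lemma shows that
$$g=\frac1z\Big(\frac{\sqrt{1-a^2}\,V_1}{1-aV_2},\ \frac{V_2-a}{1-aV_2}\Big)$$
maps $\mathbb D$ into the closed unit ball of $\mathbb C^2$. Write $P=g(0)$, $Y=g'(0)$, $x=|P_1|$ and $\beta=P_2$. Then
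$$x^2=\frac X{1-a^2},\qquad \frac{Y_1}{P_1}=-r+a\beta.$$
In particular $X\le1-a^2<1$.

If $|P|<1$, the Schwarz–Pick lemma for the ball [R, §8.1] states that
$$\frac{|Y|^2}{1-|P|^2}+\frac{|\langle Y,P\rangle|^2}{(1-|P|^2)^2}\le1.$$
The matrix of this Hermitian form has inverse $(1-|P|^2)(I-PP^*)$. Hence $|Y_1|^2\le(1-x^2-|\beta|^2)(1-x^2)$. This also holds if $|P|=1$, since $g$ is then constant. By the Cauchy–Schwarz inequality,
$$rx\le ax|\beta|+\sqrt{1-x^2}\sqrt{1-x^2-|\beta|^2}\le\sqrt{a^2x^2+1-x^2}\,\sqrt{1-x^2}.$$
Here $a^2x^2+1-x^2=1-X$. Squaring and multiplying by $1-a^2$ gives $r^2X\le(1-X)(1-a^2-X)$, which is the assertion. ∎
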